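\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\ratls}{{\mathbb Q}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\head}[1]{\smallskip\noindent{\bf\boldmath #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hfill\rule{2mm}{2.5mm}\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Prescribing the dynamics on the postcritical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every map $F:X\to X$ on a discrete subset of a plane domain, with $|X|\ge 2$, is the restriction of a holomorphic function to its postcritical set. No perturbation of $X$ is needed. This follows from an interpolation theorem with prescribed critical values, valid on any open Riemann surface. For finite $X$ we show that a postcritically finite rational map of degree $O(\log 1/\epsilon)$ realizes $F$ to within $\epsilon$, and that this order is optimal. The same rate governs the approximation of compact Riemann surfaces by Belyi curves. The proofs round off critical values one at a time, passing the error out to infinity.
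\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a holomorphic map from a domain in $\proj^1=\proj^1(\cx)$ into $\proj^1$, and let $V(f)$ be its set of critical values. When their forward orbits are defined, they form the {\em postcritical set}
$$P(f)=\bigcup_{n\ge0}f^n(V(f)).$$
An {\em asymptotic value} of $f$ is a limit of $f$ along a path that leaves every compact subset of the domain. The maps constructed below have no finite asymptotic values.

Which dynamical systems $F:X\to X$ have the form $f|P(f)$? DeMarco, Koch and McMullen showed that any map on a finite set with $|X|\ge3$ is realized by a rigid rational map, after a small perturbation of $X$ \cite{DKM}. Bishop and Lazebnik extended this result to discrete sets $X\subset\cx$ and meromorphic functions, and asked if the perturbation is necessary \cite{BL}. With Urba\'nski, they treated discrete subsets of arbitrary domains, again up to perturbation \cite{BLU}. Our first result removes the perturbation.

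\begin{theorem}\label{thm:exact}
Let $X$ be a discrete subset of a domain $U\subset\cx$, with $|X|\ge2$, and let $F:X\to X$ be any map. Then there is a holomorphic function $f:U\to\cx$, without finite asymptotic values, such that
$$P(f)=X\quad\text{and}\quad f|X=F.$$
\end{theorem}
Here {\em discrete} means that $X$ has no accumulation point in $U$. For $U=\cx$, the function $f$ is entire and transcendental. Theorem \ref{thm:exact} is the case $Y=Z=X$ of the following statement (\S\ref{sec:open}).

\begin{theorem}\label{thm:interp}
Let $Z$ be a discrete subset of an open Riemann surface $R$, and let $Y\subset\cx$ be a finite or countable set with $|Y|\ge2$. Then any map $F:Z\to\cx$ extends to a holomorphic function $f:R\to\cx$ with $V(f)=Y$ and no finite asymptotic values.
\end{theorem}
The closest earlier result is the theorem of Bishop and Rempe that every open Riemann surface carries a meromorphic function branched over just three points \cite{BR}.

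The postcritical set of a rigid rational map has algebraic cross-ratios, so transcendental maps cannot be avoided in general, even when $X$ is finite. But in that case they can be taken to be barely transcendental. Let $T(r,f)$ denote the Nevanlinna characteristic.

\begin{theorem}\label{thm:slow}
Let $X\subset\cx$ be finite, with $|X|\ge3$, and let $F:X\to X$ and $M:X\to\zed_+$ be any maps. Then there is a transcendental meromorphic function $f$ on $\cx$, without asymptotic values, such that $P(f)=X$, $f|X=F$, $\mult(f)|X=M$ and
$$T(r,f)=O(\log^2r).$$
\end{theorem}
By a theorem of Langley, a transcendental meromorphic function with finitely many critical and asymptotic values cannot satisfy $T(r,f)=o(\log^2r)$ \cite{Lan}; see also \cite{Ere}.

We can also determine the cost of remaining among rational maps. For a finite set $X\subset\proj^1$, let $D(F,\epsilon)$ be the least degree of a rigid postcritically finite rational map $f$ that admits a bijection $X\to P(f)$ conjugating $F$ to $f$ and moving points by at most $\epsilon$ in the spherical metric. The construction in \cite{DKM} uses maps of degree about $\epsilon^{-2}$.

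\begin{theorem}\label{thm:degree}
For any $F:X\to X$ with $3\le|X|<\infty$, we have
$$D(F,\epsilon)=O(\log1/\epsilon)$$
as $\epsilon\to0$. For almost every $X$ with $|X|=n\ge4$, and every $F$, we have $D(F,\epsilon)\asymp\log1/\epsilon$.
\end{theorem}
The upper bound still holds if the multiplicities on $P(f)$ are prescribed.

The same method gives a sharp form of the density of Belyi curves in moduli space. Recall that a {\em Belyi map} is a holomorphic map from a compact Riemann surface to $\proj^1$ with critical values in $\{0,1,\infty\}$. Let $B(S,\epsilon)$ be the least degree of a Belyi map on a surface within Teichm\"uller distance $\epsilon$ of $S$.

\begin{theorem}\label{thm:belyi}
Every compact Riemann surface $S$ satisfies $B(S,\epsilon)=O(\log1/\epsilon)$. For almost every $S$ of genus $g\ge1$, we have $B(S,\epsilon)\asymp\log1/\epsilon$.
\end{theorem}
The constants in these bounds may depend on $X$, $F$ and $S$.

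Question 1.2 of \cite{DKM} asks for exact realization by a {\em rational} map when $X$ is algebraic. We do not settle that question here.

\head{Method.}
Each map we construct is a composition $G\circ u$. The outer map $G$ has the required critical values, and its fibers are finely spread. The inner map $u$ is adjusted until each of its critical values, and each of its values on $X$, lies in a suitable fiber of $G$. There are always more conditions than parameters at any finite stage, so we impose the conditions in order, using only the freedom that remains farther out. On an open surface the process runs forever and leaves no error (\S\S\ref{sec:outer}--\ref{sec:open}). On the sphere it must stop, but the final error is exponentially small in the degree (\S\S\ref{sec:round}--\ref{sec:finite}). Lower bounds are given in \S\ref{sec:lower}.

\section{Entire functions with finely spread fibers}\label{sec:outer}

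In this section we construct the outer map for Theorem \ref{thm:interp}. We say $E_k\to\infty$ if each compact set meets only finitely many of the sets $E_k$.

\begin{theorem}\label{thm:G}
Suppose we are given compact sets $E_k\to\infty$ in $\cx$, points $y_k\in\cx$ and numbers $\epsilon_k>0$. Then there is an entire function $G$, with $V(G)\subset\{\pm1\}$ and no finite asymptotic values, that takes the value $y_k$ in every disk of radius $\epsilon_k$ centered in $E_k$, for all $k$.
\end{theorem}

\head{Compositions.}
We will use the inclusion $V(a\circ b)\subset V(a)\cup a(V(b))$, and the following remark. If $a$ is entire and nonconstant, and neither $a$ nor $b$ has a finite asymptotic value, then the same is true of $a\circ b$. Indeed, if $a\circ b$ converges along a path, then the cluster set of $b$ is connected and lies in a fiber of $a$ together with $\infty$. Thus $b$ converges, giving a finite asymptotic value of $b$ or of $a$.

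In particular, the function
$$G_0(z)=\cos(\pi\cos\pi z)$$
has no finite asymptotic values, and $V(G_0)=\{\pm1\}$. Each fiber of $G_0$ is invariant under $z\mapsto z+2$ and $z\mapsto-z$, and contains points with imaginary part $\pi^{-1}\log(4n)+o(1)$ as $n\to\infty$. So for each $y\in\cx$ there is a constant $\ell(y)$ such that $G_0$ takes the value $y$ in every disk of radius $\ell(y)$.

\head{Lacunary series.}
Choose radii $1=r_1<r_2<\cdots\to\infty$ with
\begin{equation}\label{eq:radii}
\log(r_{j+1}/r_j)\ge1/j^2.
\end{equation}
Since $\sum1/j^2<\infty$, these radii can tend to infinity as slowly as we wish. Let
$$\phi(z)=\sum_{j\ge1}a_jz^{n_j},\qquad n_j=2^j+1,\quad a_1=1,\quad a_{j+1}=a_jr_j^{-2^j}.$$
The ratio of term $j+1$ to term $j$ is $w_j=(z/r_j)^{2^j}$. Let $m(r)$ be the size of the largest term on $|z|=r$. Then
\begin{equation}\label{eq:m}
m(r_{j+1})\ge\exp(2^j/j^2)\,m(r_j).
\end{equation}
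On the annulus $U_j=\{\sqrt{r_{j-1}r_j}\le|z|\le\sqrt{r_jr_{j+1}}\}$, condition (\ref{eq:radii}) makes all but two terms negligible. More precisely, for $j\gg0$ we have
\begin{align*}
\phi(z)&=a_jz^{n_j}(1+w_j)+O(8^{-j}m(|z|)),\\
z\phi'(z)&=a_jz^{n_j}(n_j+n_{j+1}w_j)+O(8^{-j}m(|z|)),
\end{align*}
with constants independent of the radii. These formulas have three consequences for $j\gg0$.
\begin{enumerate}
\item We have $|\phi|\ge m/2$ on the circle $|w_j|=1/4$. Thus $\phi$ has no finite asymptotic values.
\item We have $|z\phi'|\ge m$ on $U_j$, outside of the $2^j$ disjoint disks where $|w_j+1/2|<1/8$. These disks have diameter $O(2^{-j}r_j)$.
\item By Rouch\'e's theorem, each of these disks contains one critical point. Since $z^{n_j}=r_j^{2^j}zw_j$, the corresponding critical values lie within $O(8^{-j}m(r_j))$ of the vertices of a regular $2^j$-gon, centered at $0$, of radius comparable to $m(r_j)$.
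\end{enumerate}
By (3) and (\ref{eq:m}), the distance between distinct points of $V(\phi)$ is bounded below.

\head{Proof of Theorem \ref{thm:G}.}
Let $\ell=\ell(1)$. For all large $\Lambda$, the points of $V(\Lambda\phi)$ are at least $10\ell$ apart. We can then find a quasiconformal homeomorphism $\psi$ of $\cx$, supported in the disks of radius $2\ell$ about these points, that carries $V(\Lambda\phi)$ into $G_0^{-1}(1)$. Its dilatation is bounded by an absolute constant, and it moves points by at most $4\ell$. By the measurable Riemann mapping theorem, there is a quasiconformal map $\chi$ of $\cx$, fixing $0$ and $1$ and with the same bound on its dilatation, such that $\psi\circ(\Lambda\phi)\circ\chi^{-1}$ is entire. Set
$$G=G_0\circ\psi\circ(\Lambda\phi)\circ\chi^{-1}.$$
Then $V(G)\subset\{\pm1\}$, and $G$ has no finite asymptotic values.

It remains to choose the radii and $\Lambda$. The possible maps $\chi$ lie in a fixed compact family. So there are compact sets $E_k'\to\infty$ and numbers $\epsilon_k'>0$, independent of our choices, such that $\chi^{-1}$ of any disk of radius $\epsilon_k$ centered in $E_k$ contains a disk $\Delta$ of radius $\epsilon_k'$ centered in $E_k'$. It suffices to arrange that $\Lambda\phi(\Delta)$ always contains a disk of radius $\ell(y_k)+4\ell$.

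Let the radii grow so slowly that, for $k\gg0$, these disks $\Delta$ meet only annuli $U_j$ with $j$ very large in terms of $E_k'$, $\epsilon_k'$ and $y_k$. By (2) and (\ref{eq:m}), the middle half of $\Delta$ then contains a point where $|\phi'|$ is as large as we please. Bloch's theorem gives the required disk, for any $\Lambda\ge1$. The finitely many remaining values of $k$ are handled by increasing $\Lambda$.
\qed

\head{Remarks and references.}
The function $G_0$ is familiar from the Bloch--Landau proof of Picard's theorem. Entire functions with finitely many singular values and arbitrarily fast growth were constructed by Merenkov \cite{Mer}. Meromorphic functions with three critical values and arbitrarily fine fibers appear in \cite{BLU}.

\section{Exact interpolation on open surfaces}\label{sec:open}

In this section we prove Theorem \ref{thm:interp}. We first construct a function on $R$ whose critical points survive a large family of perturbations, and then round its critical values.

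We use the theorems of Runge and Weierstrass on $R$, and the fact that holomorphic $1$-forms can have arbitrary periods; see \cite[Ch.~3]{For}. Fix a holomorphic vector field on $R$ without zeros, and write $u'$ for the derivative of $u$ along it. A {\em Runge domain} will mean a smoothly bounded, relatively compact domain whose complement has no compact component.

\head{Lemniscates.}
We begin with a version of Hilbert's lemniscate theorem.

\begin{lemma}\label{lem:lemn}
Let $D$ be a Runge domain, let $D^+$ be an open neighborhood of $\overline D$, and let $K\subset R$ be compact. Then there is a holomorphic function $\phi$ on $R$ with $|\phi|<1$ on $\overline D$ and $|\phi|>1$ on $K-D^+$.
\end{lemma}

\head{Proof.}
Choose Runge domains $D\Subset D_1\Subset D_2$ with $D_1\Subset D^+$ and $K\subset D_2$. Let $H$ be the continuous function that equals $-1$ on $\overline D_1$, vanishes on $\partial D_2$, and is harmonic in between. Every component of $D_2-\overline D_1$ reaches $\partial D_2$, so $H>-1$ outside $\overline D_1$.

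The subharmonic function $H$ is the Green potential in $D_2$ of a positive measure on $\partial D_1$. Approximating this measure by point masses of size $1/N$, we obtain finite sums $p_N$ of (negative) Green's functions, with poles on $\partial D_1$, such that $p_N/N\to H$ uniformly on $\overline D\cup(K-D^+)$.

There are finitely many harmonic functions on $R$ whose conjugate periods span $H^1(D_2,\mathbb R)$. Adding a bounded linear combination of these to $p_N$, we can put all its conjugate periods in $2\pi\zed$. The result is $\log|\phi_N|$, where $\phi_N$ is holomorphic on $D_2$. For $N\gg0$ the maximum of $|\phi_N|$ on $\overline D$ is less than its minimum on $K-D^+$. Now rescale, and apply Runge's theorem.
\qed

\head{Stable functions.}
The next result provides a function that is nondegenerate with any given margin $\omega$.

\begin{lemma}\label{lem:stable}
Let $\omega:R\to(0,\infty)$ be continuous. Then there is a holomorphic function $u$ on $R$ with infinitely many critical points, and an exhaustion $D_0\Subset D_1\Subset\cdots$ by Runge domains, such that:
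\begin{quote}
(a) $|u|>\omega$ and $|u'|>\omega$ on $Z$ and on every $\partial D_k$; and\\
(b) $|u|>\omega$ and $|u''|>\omega$ wherever $|u'|\le\omega$.
\end{quote}
\end{lemma}

\head{Proof.}
Fix an exhaustion with $\partial D_k\cap Z=\emptyset$, where $D_0$ is a small disk disjoint from $Z$. We allow ourselves to move each $\partial D_k$ slightly when we reach it. Conditions (a) and (b) on $\overline D_k$ are open in the $C^2$ topology. Thus it suffices to satisfy them on each $\overline D_k$ in turn, making sufficiently small changes on the preceding domain. On $\overline D_0$ we can use a large multiple of any function such that $u$ and $u'$ have no zeros there.

Suppose $u$ satisfies (a) and (b) on $\overline D_k$. Choose $D^+$ so that the closed collar $\overline{D^+}-D_k$ lies in $D_{k+1}$, misses $Z$, and satisfies $|u|,|u'|>\omega$. Let $\phi$ be given by Lemma \ref{lem:lemn}, with $D=D_k$ and $K=\overline D_{k+1}$. After a small perturbation of $\phi$ and of $\partial D_{k+1}$, we can assume that the critical points of $\phi$ in $K$ are simple, and that they avoid $Z$, $\partial D_{k+1}$ and the curve $|\phi|=1$. Set
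$$u_N=u+\phi^N.$$
Then $u_N\to u$ near $\overline D_k$. On $\partial D_{k+1}$, and at the points of $Z\cap K$ outside $\overline D_k$, both $u_N$ and $u_N'$ tend to infinity. So (a) holds on $K$ for $N\gg0$.

To check (b), suppose that $|u_N'(z_N)|\le\omega(z_N)$ along a subsequence, where $z_N\to z\in K$. Then $\tau_N=N\phi^{N-1}\phi'=u_N'-u'$ is bounded at $z_N$, and
$$u_N''=u''+N\phi^{N-1}\phi''+(N-1)\tau_N\,\phi'/\phi.$$
There are three cases.

If $|\phi(z)|<1$, then $z\in D^+$ and $u_N\to u$ near $z$, so we can use (b) for $u$.

If $|\phi(z)|=1$, then $z$ lies in the collar, so $|\tau_N|$ is also bounded below. Since $\phi'(z)\ne0$, we find that $N\phi^{N-1}$ is bounded at $z_N$. Hence $|u_N(z_N)|\to|u(z)|>\omega(z)$, and the last term above forces $u_N''(z_N)\to\infty$.

If $|\phi(z)|>1$, then $u_N(z_N)\to\infty$ and $\phi'(z)=0$. Thus $\phi''(z)\neq0$, and the middle term above grows exponentially, while the last is $O(N)$.

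So (b) holds on $K$ for $N\gg0$. Finally, $\phi$ has a zero in $K$ by the minimum principle. By Rouch\'e's theorem, the number of zeros of $u_N'$ in $D_{k+1}$ therefore tends to infinity with $N$. Thus the limiting function can be given infinitely many critical points.
\qed

\head{Proof of Theorem \ref{thm:interp}.}
After an affine change of coordinates in the target, we have $\pm1\in Y$. Choose functions $\psi_1,\psi_2,\ldots$ spanning a dense subspace of the holomorphic functions on $R$, and scale them so that
$$\omega=\rho+\sum_j\bigl(|\psi_j|+|\psi_j'|+|\psi_j''|\bigr)$$
converges locally uniformly. Here $\rho:R\to[1,\infty)$ is a fixed proper continuous function. Let $u$ be given by Lemma \ref{lem:stable}, and consider the family
$$u_b=u+\sum b_j\psi_j,$$
parameterized by the compact, contractible space $Q=\prod_j\{|b_j|\le1\}$.

By (a), we have $|u_b|>\rho$ and $u_b'\ne0$ on $Z$ and on each $\partial D_k$. In particular, $u_b$ has no finite asymptotic values. By (b), every critical point of $u_b$ is simple and satisfies $|u_b|>\rho$. As $b$ varies, the critical points cannot collide, meet $Z$, or cross any $\partial D_k$. We can therefore list the points of $Z$, together with the critical points of $u_b$, as a sequence of distinct points $\zeta_1(b),\zeta_2(b),\ldots$ depending continuously on $b$. Let
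$$v_k(b)=u_b(\zeta_k(b))\quad\text{and}\quad E_k=v_k(Q).$$
Since $\rho$ is proper, the compact sets $E_k$ tend to infinity.

Each point $\zeta_i$ is either stationary or critical, so
$$\partial v_i/\partial b_j=\psi_j(\zeta_i).$$
For each $k$, density of the span and compactness of $Q$ provide a finite set of variables $b_j$ with respect to which $(v_1,\ldots,v_k)$ has rank $k$ throughout $Q$. By the implicit function theorem and compactness, there is an $\epsilon_k>0$ with the following property:
\begin{quote}
If $\sup|b_j|\le1/2$ and $|v-v_k(b)|<\epsilon_k$, then we can change each $b_j$ by at most $2^{-k-1}$ so as to achieve $v_k=v$, without changing $v_1,\ldots,v_{k-1}$.
\end{quote}

Set $y_k=F(\zeta_k)$ when $\zeta_k\in Z$. For the infinitely many remaining indices, let $y_k$ run through all the points of $Y$. Let $G$ be the function given by Theorem \ref{thm:G} for the data $(E_k,y_k,\epsilon_k)$. Starting with $b=0$, apply the property above for $k=1,2,3,\ldots$ to achieve $G(v_k)=y_k$. The parameters converge to a point $b\in Q$ at which all these equations hold.

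The function $f=G\circ u_b$ then satisfies $f|Z=F$ and $Y\subset V(f)\subset Y\cup\{\pm1\}=Y$, and it has no finite asymptotic values.
\qed

\head{Remarks and references.}
Functions that are large on an exhausting sequence of curves go back at least to \cite{BES}. The device of correcting, in the next piece of an exhaustion, the error made in the previous one is central to \cite{BR}. Note that the order of choices above is essential: the tolerances $\epsilon_k$ are known before $G$ is chosen.

\section{Rounding to a finite set}\label{sec:round}

In this section we construct the inner map for Theorems \ref{thm:slow}--\ref{thm:belyi}. The outer map will now be rational, so all the critical values must be rounded to a {\em single finite set}.

\begin{theorem}\label{thm:round}
Let $Z$ be a finite subset of the unit disk, with $0\in Z$ and $|Z|\ge2$. Then there is a finite set $Y\subset\ratls(i)$ and a nonempty open set $W\subset\cx^Z$ such that the following hold for each $w=(w_x)\in W$.
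\begin{enumerate}
\item For all $N\gg0$, there is a rational map $u_N$ of degree $N$ with $V(u_N)\subset Y$ that takes each value $w_x$ at a noncritical point $x_N=x+O(2^{-N})$.
\item There is a transcendental meromorphic function $u$ on $\cx$, without asymptotic values, such that $V(u)\subset Y$, $T(r,u)=O(\log^2r)$, and $u(x)=w_x$ and $u'(x)\ne0$ for all $x\in Z$.
\end{enumerate}
\end{theorem}

\head{Chains.}
Fix a large number $\mu$ and a small number $\eta>0$. A {\em chain} of degree $N$ is a rational map
$$u(z)=\alpha_0+\sum_{k=1}^N\frac{\alpha_kz}{z-b_k}$$
whose {\em distortion},
$$\max_{1\le k\le N}\ \max\left(\bigl|\log((-1)^k\alpha_k)\bigr|,\ \Bigl|\log\frac{b_k}{\mu b_{k-1}}\Bigr|\right),$$
is at most $\eta$. Here $b_0=1$.

Let $s_k=b_k\sqrt{b_{k+1}/b_k}$ for $1\le k<N$, and write $z=s_k\zeta$. On the annulus $1/2\le|\zeta|\le2$, the sum
$$-zu'(z)=\sum_j\frac{\alpha_jb_jz}{(z-b_j)^2}$$
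is dominated by the terms $j=k$ and $k+1$, and we have
\begin{align}
(-1)^k\sqrt\mu\,zu'(z)&=\zeta-\zeta^{-1}+O(\eta+\mu^{-1/2}),\label{eq:deriv}\\
u(z)&=\alpha_0+\cdots+\alpha_k+O(\mu^{-1/2}).\label{eq:val}
\end{align}
The implied constants are absolute, and we choose $\mu$ and $\eta$ to make these errors very small. From now on, constants may depend on $\mu$, $\eta$ and $Z$, but {\em not on $N$}.

By (\ref{eq:deriv}), $u$ has a simple critical point near each of $\pm s_k$. This accounts for all $2N-2$ critical points. List them as $c_1,c_2,\ldots$, in order of increasing $k$, and let $v_j=u(c_j)$. Then $|c_{j+1}|\asymp|c_j|$, and
\begin{equation}\label{eq:geom}
\begin{gathered}
|c_j^2u''(c_j)|\asymp1,\qquad |c_j-b_k|\asymp\max(|c_j|,|b_k|),\\
|c_i-c_j|\asymp\max(|c_i|,|c_j|)\quad\text{for }i\neq j.
\end{gathered}
\end{equation}
We also have $|u'|\asymp1$ on the unit disk, where the term $k=1$ dominates.

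\head{Flows.}
Let $s=|Z|-1$. For $j+s-1\le2N-2$, define
\begin{equation}\label{eq:rho}
\rho_j(z)=\frac{\prod_{x\in Z-\{0\}}(z-x)}{(z-c_j)(z-c_{j+1})\cdots(z-c_{j+s-1})}.
\end{equation}
For the last $s-1$ values of $j$, let $\rho_j(z)=z/(z-c_j)$. In both cases, $z\rho_ju'$ has at most double poles at the points $b_k$, and no other poles on $\proj^1$. So it is a tangent vector to the space of rational maps of degree $N$, and we can consider the differential equation
\begin{equation}\label{eq:flow}
\dot u=\lambda(t)\,z\rho_j(z)\,u'(z),
\end{equation}
in which $\rho_j$ varies with $u$.

\begin{lemma}\label{lem:flow}
So long as $u$ remains a chain, the flow (\ref{eq:flow}) has the following properties.
\begin{enumerate}
\item The values $u|Z$ are constant if $\rho_j$ is given by (\ref{eq:rho}). Otherwise they move with speed $O(2^{-N}|\lambda|)$.
\item We have $|\dot v_i|\asymp|\lambda|$ if $c_i$ is a pole of $\rho_j$, and $\dot v_i=0$ otherwise.
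\item The quantities $\log\alpha_k$ and $\log(b_k/b_{k-1})$, $k\ge1$, move with speed $O(\theta_{jk}|\lambda|)$, where $\theta_{jk}=2^{-|j-2k|}$.
\end{enumerate}
\end{lemma}

\head{Proof.}
For (1), note that $z\rho_j$ vanishes on $Z$ in the first case, while $1/|c_j|=O(2^{-N})$ in the second.

For (2), we have
$$\dot v_i=\dot u(c_i)=\lambda\,c_iu''(c_i)\Res_{c_i}\rho_j,$$
and by (\ref{eq:geom}) the residue at each pole $c_i$ has size comparable to $|c_i|$.

For (3), a comparison of polar parts at $b_k$ gives
$$\dot b_k/b_k=-\lambda\rho_j(b_k)\quad\text{and}\quad\dot\alpha_k/\alpha_k=-\lambda b_k\rho_j'(b_k).$$
If $|b_k|\le|c_j|$, then $\rho_j(b_k)$ and $b_k\rho_j'(b_k)$ are $O(|b_k/c_j|)$ by (\ref{eq:geom}). If $|b_k|\ge|c_j|$, then $\rho_j(b_k)-1$ and $b_k\rho_j'(b_k)$ are $O(|c_j/b_k|)$. These bounds are $O(\theta_{jk})$ since $\mu$ is large. The constant $1$ cancels in the derivative of $\log(b_k/b_{k-1})$, except when $\theta_{jk}\asymp1$.
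\qed

\head{Proof of Theorem \ref{thm:round}.}
Consider the chains with $\alpha_0=0$, $\alpha_k=(-1)^k$ and $b_k=\mu^k$. As $N\to\infty$, their values on $Z$ converge to a point $w^0\in\cx^Z$. The affine map sending $(\alpha_0,\ldots,\alpha_s)$ to $u|Z$ is invertible, since a nonzero rational function of degree at most $s$ cannot vanish on $Z$. So there is a ball $W$ about $w^0$ such that, for $w\in W$ and $N\gg0$, a small change in these coefficients gives a chain with $u|Z=w$ and distortion at most $\eta/2$. By (\ref{eq:val}), its critical values are bounded independently of $N$ and $w$.

Fix a small rational number $\delta>0$. For $j=1,2,\ldots,2N-2$ in turn, run the flow (\ref{eq:flow}) for unit time, with $\lambda(t)$ chosen to move $v_j$ at constant velocity to a nearest point of the lattice $\delta\zed[i]$. By part (2) of Lemma \ref{lem:flow}, we have $\lambda=O(\delta)$, and the values $v_1,\ldots,v_{j-1}$ are not disturbed.

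Since $\sum_j\theta_{jk}\le3$, the change in distortion during the {\em entire} process is $O(\delta)$. So for $\delta$ small enough, independent of $N$, the distortion stays below $3\eta/4$ and all the flows are defined. Each critical value is moved by at most $s$ of them, so it stays bounded. Thus the resulting chain $u_N$ has its critical values in a finite set $Y\subset\delta\zed[i]$, independent of $N$ and $w$.

Only the last $s-1$ flows change the values on $Z$, and hence
$$u_N(x)=w_x+O(2^{-N}).$$
Since $|u_N'|\asymp1$ on the unit disk, this proves (1).

For (2), pass to a subsequence along which every $\alpha_k$ and $b_k$ converges. Then $u_N$ converges on $\cx$ to an infinite chain $u$, with $u|Z=w$ and $u'\ne0$ on $Z$. Its poles are simple, and $V(u)\subset Y$ by Hurwitz's theorem. By (\ref{eq:val}), any value of $u$ on the circle $|z|=|s_k|$ differs by at least $1/2$ from any value on the next such circle. So $u$ has no asymptotic values. Finally, $u$ is bounded on the union of these circles, and has $O(\log r)$ poles in $|z|\le r$. This gives $T(r,u)=O(\log^2r)$ for $r=|s_k|$, and hence for all $r$ by monotonicity.
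\qed

\head{Remark.}
This process resembles the expansion of a number in a redundant radix system. The critical values are the digits, and Lemma \ref{lem:flow} governs the carries. Each increase of the degree by one improves the precision by a definite factor.

\section{Prescribed dynamics on a finite set}\label{sec:finite}

In this section we prove Theorem \ref{thm:slow}, and the upper bounds in Theorems \ref{thm:degree} and \ref{thm:belyi}. We use Belyi's theorem in the following form: any finite subset of $\proj^1(\overline\ratls)$ is mapped into $\{0,1,\infty\}$ by a Belyi map $\beta:\proj^1\to\proj^1$ \cite{Bel}.

\head{The outer map.}
Let $F:X\to X$ and $M:X\to\zed_+$ be given, with $3\le|X|<\infty$. After a conjugacy, we can assume that $X$ lies in the unit disk and contains $0$. Let $Y$ and $W$ be given by Theorem \ref{thm:round} for $Z=X$, and choose a Belyi map with $\beta(Y)\subset\{0,1,\infty\}$.

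As shown in the proof of \cite[Thm.~6.1]{DKM}, there is a rational map $g$ with $V(g)=X$, and an injection $\iota:X\to g^{-1}(X)$, such that
$$g\circ\iota=F,\qquad\mult(g,\iota(x))=M(x)\qquad\text{and}\qquad\{0,1,\infty\}\subset g^{-1}(X)-\iota(X).$$
Following that paper, we also use the map $h(z)=(1-2/z)^2$. It has $P(h)=\{0,1,\infty\}$ and its Julia set is $\proj^1$, so every nonempty open set covers the sphere under all high iterates of $h$. Thus for any $n\gg0$ there is a $w\in W$ with $h^n(\beta(w_x))=\iota(x)$ for all $x$. Fix such an $n\geq 2$ with $2^n>|X|+3$, and let
$$G=g\circ h^n\circ\beta.$$
Since $\iota(x)$ is not a critical value of $h^n\circ\beta$, we have
\begin{equation}\label{eq:G}
V(G)=X,\quad G(Y)\subset X,\quad G(w_x)=F(x),\quad\mult(G,w_x)=M(x).
\end{equation}

\head{Proof of Theorem \ref{thm:slow}.}
Let $f=G\circ u$, with $u$ as in part (2) of Theorem \ref{thm:round}. Since $u$ has no asymptotic values, neither does $f$; moreover $u$ omits no value, by Iversen's theorem. So (\ref{eq:G}) gives $V(f)=X$, $f|X=F$ and $\mult(f)|X=M$. Finally, $T(r,f)=\deg(G)\,T(r,u)+O(1)$.
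\qed

\head{Pullback.}
To obtain rational maps, we use iteration on Teichm\"uller space as in \cite[\S\S3--4]{DKM}. Let $\cT_A$ be the Teichm\"uller space of the sphere with marked set $A$. A branched covering $\Phi$ with $\Phi(A)\cup V(\Phi)\subset B$ induces a map $\sigma_\Phi:\cT_B\to\cT_A$ with $\|D\sigma_\Phi\|\le1$. We need three further facts.
\begin{enumerate}
\item If $A=B=P(\Phi)$, then a fixed point of $\sigma_\Phi$ gives a rational map combinatorially equivalent to $\Phi$, whose postcritical set is the marked configuration \cite[Prop.~2.3]{DH}.
\item If $2^n>|A|$, then $\|D\sigma_{h^n}\|<1$ at every point \cite[Prop.~3.2]{DKM}.
\item A postcritically finite rational map is rigid unless it is a flexible Latt\`es map \cite{DH}. ({\em Rigid} means that any nearby postcritically finite map with the same value of $|P(f)|$ is conformally conjugate to it.)
\end{enumerate}

\head{Proof of the upper bound in Theorem \ref{thm:degree}.}
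Let $u_N$ and $x_N$ be as in part (1) of Theorem \ref{thm:round}. Choose diffeomorphisms $\phi_N$ of the sphere, with dilatation $1+O(2^{-N})$, such that $\phi_N(x)=x_N$. By (\ref{eq:G}), the branched covering
$$\Phi_N=(g\circ h^n)\circ(\beta\circ u_N\circ\phi_N)$$
satisfies $P(\Phi_N)=X$, $\Phi_N|X=F$ and $\mult(\Phi_N)|X=M$. Its degree is $N\deg(G)$. Its pullback map $\sigma_N$ moves the basepoint of $\cT_X$ to $[\phi_N]$, at distance $\epsilon_N=O(2^{-N})$.

The second factor of $\Phi_N$ sends $X$, and all of its own critical points, into the set
$$A=\{0,1,\infty\}\cup\{\beta(w_x):x\in X\}.$$
Thus $\sigma_N$ factors through $\sigma_{g\circ h^n}:\cT_X\to\cT_A$. The latter map is independent of $N$, and it is strictly contracting by (2). By compactness, there is a $\kappa<1$ such that $\|D\sigma_N\|\le\kappa$ on the unit ball about the basepoint, for all $N$.

Once $\epsilon_N<1-\kappa$, the successive images under $\sigma_N$ of the geodesic from the basepoint to $[\phi_N]$ stay in this ball, and their lengths decrease geometrically. They converge to a fixed point within distance $\epsilon_N/(1-\kappa)$ of the basepoint. By (1), we obtain a rational map of degree $N\deg(G)$ which, suitably normalized, realizes $F$ to within $O(2^{-N})$, with the multiplicities $M$.

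This map has a point of multiplicity at least $4$, since $h^2$ does. The critical points of a flexible Latt\`es map are all simple, so our map is rigid.
\qed

\head{Proof of the upper bound in Theorem \ref{thm:belyi}.}
Choose a nonconstant meromorphic function $\pi$ on $S$ whose critical values lie in a set $Z$ as in Theorem \ref{thm:round}. Pick $w\in W$ with algebraic coordinates, and let $\beta$ be a Belyi map sending $Y$ and all the $w_x$ into $\{0,1,\infty\}$. With $\phi_N$ as above, the branched covering $\beta\circ u_N\circ\phi_N\circ\pi$ has degree $O(N)$ and critical values in $\{0,1,\infty\}$. It is holomorphic for the complex structure on $S$ pulled back by $\phi_N\circ\pi$. This structure is at Teichm\"uller distance $O(2^{-N})$ from the original one.
\qed

\section{Lower bounds on the degree}\label{sec:lower}

In this section we complete the proofs of Theorems \ref{thm:degree} and \ref{thm:belyi}, by counting the available maps.

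\begin{lemma}\label{lem:count}
For each $n\ge4$ there is a constant $C$ with the following property. Among the $n$-tuples $X=(0,1,2,x_4,\ldots,x_n)$ of distinct complex numbers, at most $C^d$ arise as the postcritical set of a rigid rational map of degree $d$.
\end{lemma}

\head{Proof.}
Fix the dynamics, $f(x_i)=x_{F(i)}$, and the number $d_i$ of critical points over $x_i$, counted with multiplicity. There are only $O(d^n)$ such choices.

Write $f=A/B$, where $A$ and $B$ are binary forms of degree $d$. Let $J$ be their Jacobian, and let $L_i=z_0-x_iz_1$ be the linear form vanishing at $x_i$. Then there are forms $R_i$, $S_i$ and $T_i$, with $\deg R_i=d_i$, such that
$$A-x_iB=R_iS_i,\qquad A-x_{F(i)}B=L_iT_i\qquad\text{and}\qquad J=\prod R_i.$$
These are equations of degree at most $n$ in $m=O(d)$ unknowns, namely the $x_i$ and the coefficients of the forms. By B\'ezout's inequality \cite{Hei}, the variety they define has at most $n^m$ irreducible components.

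At any solution near the one given by $f$, the forms $A$ and $B$ are coprime and the points $x_i$ are distinct. The equations then say that $A/B$ has the same dynamics on $X$, and that its critical values are exactly the $x_i$ with $d_i>0$. So its postcritical set is $X$. By rigidity, $A/B$ is conjugate to $f$, which leaves only finitely many possibilities for $X$. Hence $X$ is constant on each irreducible component through our solution.
\qed

\head{Proof of the lower bounds.}
Fix a compact set in the space of normalized $n$-tuples. By Lemma \ref{lem:count}, the points of this set lying within distance $C^{-d}$ of a postcritical set of degree $d$ have measure $O(C^d\cdot C^{-2d})$. We can assume $C>1$, so these measures are summable.

By the Borel--Cantelli lemma, for almost every $X$ there is a $c>0$ such that $X$ is at distance at least $c\,C^{-d}$ from every postcritical set of a rigid map of degree $d$, for all $d$. Normalizing three points changes small distances by a bounded factor. Hence $D(F,\epsilon)\ge\log(1/\epsilon)/\log C-O(1)$.

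The same argument applies in the Teichm\"uller space of genus $g\ge1$. A Belyi map of degree $d$ is determined by a bicolored graph with $d$ edges that divides the surface into disks. After $2g$ suitable edges are deleted, the ribbon graph is connected and planar. So for fixed $g$, the number of such graphs is at most $C^d$. Each one accounts for a bounded number of points in any given compact subset of Teichm\"uller space, and we conclude as before.
\qed

\begin{thebibliography}{DKM}

\bibitem[BES]{BES} F. Bagemihl, P. Erd\H{o}s and W. Seidel. Sur quelques propri\'et\'es fronti\`eres des fonctions holomorphes d\'efinies par certains produits dans le cercle-unit\'e. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 70} (1953).

\bibitem[Bel]{Bel} G. V. Belyi. On Galois extensions of a maximal cyclotomic field. {\em Math. USSR Izv.} {\bf 14} (1980).

\bibitem[BL]{BL} C. J. Bishop and K. Lazebnik. Prescribing the postsingular dynamics of meromorphic functions. {\em Math. Ann.} {\bf 375} (2019).

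\bibitem[BLU]{BLU} C. J. Bishop, K. Lazebnik and M. Urba\'nski. Equilateral triangulations and the postcritical dynamics of meromorphic functions. {\em Math. Ann.} {\bf 387} (2023).

\bibitem[BR]{BR} C. J. Bishop and L. Rempe. Non-compact Riemann surfaces are equilaterally triangulable. arXiv:2103.16702.

\bibitem[DKM]{DKM} L. G. DeMarco, S. C. Koch and C. T. McMullen. On the postcritical set of a rational map. arXiv:1709.06866.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard. A proof of Thurston's topological characterization of rational functions. {\em Acta Math.} {\bf 171} (1993).

\bibitem[Ere]{Ere} A. Eremenko. Transcendental meromorphic functions with three singular values. {\em Illinois J. Math.} {\bf 48} (2004).

\bibitem[For]{For} O. Forster. {\em Lectures on Riemann Surfaces}. Springer, 1981.

\bibitem[Hei]{Hei} J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. {\em Theoret. Comput. Sci.} {\bf 24} (1983).

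\bibitem[Lan]{Lan} J. K. Langley. On the multiple points of certain meromorphic functions. {\em Proc. Amer. Math. Soc.} {\bf 123} (1995).

\bibitem[Mer]{Mer} S. Merenkov. Rapidly growing entire functions with three singular values. {\em Illinois J. Math.} {\bf 52} (2008).

\end{thebibliography}
\end{document}
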